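\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\SmIm}{\mathrm{SmIm}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\Sec}{\mathrm{Sec}}
\DeclareMathOperator{\Hess}{Hess}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Royden's theorem and pseudoconcavity \\ in calibrated geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
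\maketitle

\begin{abstract}
Let $(X,\phi)$ be a calibrated manifold with $\deg\phi=k$. The equivalence of $R_\phi$- and $K_\phi$-hyperbolicity is known when $X$ is $\phi$-saturated and when $X$ is compact. We prove it whenever the $\phi$-distance is continuous at $\cH^k$-almost every point outside a compact set. This is sharp: for every $k\geq2$, the equivalence can fail when the $\phi$-distance is finite and is discontinuous only along one calibrated $k$-disk. The main tool is a structure theorem, valid on every calibrated manifold, which shows that hyperbolicity degenerates along $\phi$-pseudoconcave sets of positive $k$-dimensional density.

As applications, we obtain the equivalence under a bracket-generating condition and for all parallel calibrations on irreducible locally symmetric spaces, and we determine the constant-coefficient calibrations for which it holds on every domain. We also extend the calibrated Kiernan theorem under the same hypothesis.
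\end{abstract}

\tableofcontents

\section{Introduction}

Holomorphic disks give a complex manifold both an infinitesimal pseudo-metric and a pseudo-distance. Royden showed that the non-degeneracy of either one is a compactness property of the space of disks.

\begin{thm}[Royden \cite{Royden}]
A complex manifold $X$ has non-degenerate Kobayashi pseudo-distance if and only if its Kobayashi--Royden pseudo-metric locally dominates a Hermitian metric. Both are equivalent to the equicontinuity of $\mathrm{Hol}(B^2,X)$ for some metric inducing the topology of $X$.
\end{thm}

The proof relies on having holomorphic disks of definite size in every direction. Broder--Iliashenko--Madnick \cite{BIM} carried both notions of hyperbolicity over to calibrated manifolds, replacing holomorphic disks by conformally parametrized calibrated disks. Such disks can be scarce: in dimension $k\geq3$, they must be conformally flat as well as calibrated.

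Two calibrated versions of Royden's theorem are available. Iliashenko--Karigiannis--Madnick \cite[Theorem 1.2]{IKM} prove it for \emph{$\phi$-saturated} manifolds, in which disks of locally uniform size are assumed to exist in every direction. Ikonen--Pim \cite[Theorem 1.3]{IP} prove it for \emph{compact} manifolds by a rescaling principle, which they also develop for equibounded families in certain non-compact targets. Related unpublished work of Broder--Hegarty--Hudecek, which we have not seen, is reported in \cite{IKM,IP}.

\subsection{Main results}

We prove a common generalization of these two versions of Royden's theorem, and we show that it is sharp. Let $(X^n,g,\phi)$ be a calibrated manifold with $\phi\in\Omega^k(X)$. A $C^1$ map $f$ from an open subset of $\R^k$ to $X$ is a \emph{Smith immersion} if
\[
f^*g=\lambda^2g_0,\qquad f^*\phi=\lambda^k\vol_0
\]
for some function $\lambda\geq0$. Those defined on the unit ball $B^k$ will be called \emph{Smith disks}, and they form the set $\SmIm(B^k,X)$. Following \cite{BIM,IP,IKM}, put
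\begin{align*}
K_X(v_p)&=\inf\{a>0: f(0)=p \text{ and } df_0(e_1)=v/a \text{ for some Smith disk } f\},\\
d_\phi(p,q)&=\inf_\gamma\int_0^1{}^{*}K_X(\gamma'(t))\,dt,
\end{align*}
where $\gamma$ ranges over piecewise $C^1$ curves from $p$ to $q$, and $\int^*$ is the upper integral. Both quantities may be infinite. One calls $X$:
\begin{itemize}
\item \emph{$R_\phi$-hyperbolic at $p$} if $K_X(v)\geq c|v|$ over a neighborhood of $p$ for some $c>0$, and \emph{$R_\phi$-hyperbolic} if this holds at all points;
\item \emph{$K_\phi$-hyperbolic} if $d_\phi(p,q)>0$ whenever $p\neq q$;
\item \emph{$\phi$-hyperbolic} if it receives no non-constant Smith immersion from $\R^k$;
\item \emph{$\phi$-saturated} if a bound $K_X(v)\leq C|v|$ holds near each point (see \cite[Lemma 5.1]{IKM}).
\end{itemize}

We say that $d_\phi$ is \emph{continuous at $p$} if $d_\phi(p,q)\to0$ as $q\to p$. We write $X^*$ for the one-point compactification of $X$, and $\cH^k$ for $k$-dimensional Hausdorff measure. Our main result is proved in $\S$\ref{sub:Equiv}.

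\begin{thm}[Royden without saturation]\label{thm:Main}
Let $(X,g,\phi)$ be a calibrated manifold. Suppose that $d_\phi$ is continuous at $\cH^k$-almost every point outside some compact set or, more generally, that $X$ is $\phi$-tame (Definition \ref{def:tame}). Then the following conditions are equivalent:
\begin{enumerate}[(1)]
\item $X$ is $R_\phi$-hyperbolic.
\item $X$ is $K_\phi$-hyperbolic.
\item $\SmIm(B^k,X)$ is pointwise equicontinuous for some metric inducing the topology of $X$.
\item $\SmIm(B^k,X)$ is an even family.
\item $\SmIm(B^k,X)$ is pre-compact in $C^0(B^k,X^*)$.
\end{enumerate}
When they hold, $d_\phi$ induces the topology of $X$ if and only if it is continuous at every point.
\end{thm}

On a $\phi$-saturated manifold $d_\phi$ is continuous everywhere, and equicontinuity with respect to $d_\phi$ always holds by \eqref{eq:decreasing} below. So Theorem \ref{thm:Main} contains \cite[Theorem 1.2]{IKM}. On a compact manifold its hypothesis is vacuous. The main content is the implication (2) $\implies$ (1), and for this implication the null set cannot be replaced by a set of finite measure.

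\begin{thm}[Sharpness]\label{thm:Sharp}
For every $k\geq2$, there is a calibrated manifold $(X,g,\phi)$ with $\deg\phi=k$ that is $K_\phi$-hyperbolic but not $R_\phi$-hyperbolic, although $d_\phi$ is finite and is continuous at every point outside one embedded calibrated $k$-disk of finite volume.
\end{thm}

Theorem \ref{thm:Main} rests on a description of how hyperbolicity can fail. Following Harvey--Lawson \cite{HL}, a smooth function $u$ is \emph{strictly $\phi$-plurisubharmonic at $q$} if $\tr_P\Hess u>0$ for every $\phi$-plane (that is, calibrated $k$-plane) $P\subset T_qX$.

\begin{defn}\label{def:tame} ${}$
\begin{itemize}
\item A non-empty locally closed set $S\subset X$ is \emph{$\phi$-pseudoconcave} if the following holds for all $q\in S$: whenever $u$ is smooth near $q$ and $u|_S$ has a local maximum at $q$, the function $u$ is not strictly $\phi$-plurisubharmonic at $q$.
\item A point $p\in X$ is \emph{regular} if $d_\phi(p,p_j)\to0$ for every sequence $p_j\to p$ of points that lie on non-constant Smith disks. The set of non-regular points is denoted $E_X$. It contains no point at which $d_\phi$ is continuous.
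\item $X$ is \emph{$\phi$-tame} if there is a compact set $C$ such that $E_X\setminus C$ contains no $\phi$-pseudoconcave set.
\end{itemize}
\end{defn}

For $F\subset X$, let $F^\phi$ be the set of points of $F$ at which the tangent cone of $F$ contains a $\phi$-plane.

\begin{thm}[Structure of the degeneracy]\label{thm:Structure}
Let $(X^n,g,\phi)$ be any calibrated manifold. If $X$ is not $R_\phi$-hyperbolic at $p$, then $p$ lies in a closed set $S\subset X$ with the following properties.
\begin{enumerate}[(a)]
\item $S$ is $\phi$-pseudoconcave.
\item For each $q\in S$ and all small $r>0$, we have $\cH^k(S^\phi\cap B_r(q))\geq c\,r^k$, where $c=c(n,k)>0$.
\item For all $q,q'\in S$, there are $q_j\to q$ and $q_j'\to q'$ with $d_\phi(q_j,q_j')\to0$. If $q$ and $q'$ are regular, then $d_\phi(q,q')=0$.
\item If $X$ is $\phi$-hyperbolic, then $S$ is not compact.
\end{enumerate}
\end{thm}

Part (a) is a calibrated counterpart of a theorem of Adachi--Suzuki \cite{AS} on the pseudoconcavity of the degeneracy locus of the Kobayashi pseudo-distance. Our proof uses an energy estimate that is localized in the target. Part (d) is Brody's argument \cite{Brody}, whose calibrated form is due to Ikonen--Pim \cite{IP}.

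In $\S$\ref{sub:Tame} and $\S$\ref{sub:Slices}, we apply Theorem \ref{thm:Main} to manifolds that need be neither saturated nor compact.

\begin{cor}\label{cor:Classes}
Conditions (1) to (5) are equivalent in each of the following cases.
\begin{enumerate}[(a)]
\item At $\cH^k$-almost every point outside a compact set, the local vector fields along which $K_X$ is bounded are bracket-generating.
\item $X$ is locally modeled on a homogeneous calibrated manifold, and $d_\phi$ is finite.
\item $X$ is locally isometric to an irreducible symmetric space, and $\phi$ is parallel.
\item $\phi$ is the volume form of $X$.
\end{enumerate}
For a constant-coefficient calibration on $\R^n$, the conditions are equivalent on every domain if and only if the $\phi$-planes span $\R^n$.
\end{cor}

Finally, recall from \cite{IKM} that $X$ is \emph{$\phi$-taut} if each sequence of Smith disks has a subsequence that either converges in $C^0(B^k,X)$ or is compactly divergent. The next result, proved in $\S$\ref{sub:Taut}, is due to Kiernan \cite{Kiernan} for complex manifolds and to \cite[Theorem 1.6(a)]{IKM} for $\phi$-saturated ones.

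\begin{thm}[Kiernan without saturation]\label{thm:Kiernan}
If $X$ is $\phi$-tame and $K_\phi$-hyperbolic, and every $d_\phi$-Cauchy sequence is $d_\phi$-convergent, then $X$ is $\phi$-taut.
\end{thm}

\subsection{Organization, notation, and conventions}

Section \ref{sec:Prelim} lists the known results that we use. Section \ref{sec:Estimates} contains two estimates for Smith immersions, and $\S$\ref{sec:Concave} bounds the measure of pseudoconcave sets from below. Theorems \ref{thm:Main}, \ref{thm:Structure}, and \ref{thm:Kiernan} are proved in $\S$\ref{sec:Royden}. The counterexamples, including Theorem \ref{thm:Sharp}, occupy $\S$\ref{sec:Examples}.

\medskip
\noindent\textbf{Notation and conventions:}
\begin{itemize}
\item Manifolds are smooth and connected, but need not be complete. A calibration is a closed $k$-form of comass one at each point, and $2\leq k\leq n$.
\item $B_r\subset\R^k$ is the open ball of radius $r$ about $0$, and $B_r(q)\subset X$ is an open geodesic ball. Lebesgue measure is written $|\cdot|$.
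\item Domains in $\R^k$ carry the flat metric $g_0$, so that $\lambda=\Vert df\Vert$ is the operator norm. The Hilbert--Schmidt norm is $|df|$. The Poincar\'e metric $(1-|x|^2)^{-2}g_0$, with distance $\dist_1$, gives the same Smith disks by conformal invariance.
\item The tangent cone $\mathrm{Tan}(F,x)\subset T_xX$ consists of all limits, in a chart, of sequences $(y_i-x)/t_i$ with $y_i\in F$ and $t_i\downarrow0$. We regard $\cH^k$ as an outer measure.
\end{itemize}

\section{Preliminaries}\label{sec:Prelim}

In $\S$\ref{sub:Smith} and $\S$\ref{sub:Hyp}, we collect facts that hold on every calibrated manifold. None of them is new.

\subsection{Smith immersions}\label{sub:Smith}

\begin{thm}\label{thm:Basic}
Let $\Omega\subset\R^k$ be open.
\begin{enumerate}[(a)]
\item Every $C^1$ map $f\colon\Omega\to X$ satisfies $f^*\phi\leq(|df|/\sqrt k)^k\vol_0$, with equality exactly for Smith immersions. Smith immersions are weakly $k$-harmonic.
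\item On the set $\{df\neq0\}$, a Smith immersion is a smooth minimal immersion. It is real-analytic there if the target is flat euclidean space.
\item If Smith immersions $f_j\colon\Omega\to X$ converge locally uniformly to $f\colon\Omega\to X$, then $f$ is a Smith immersion.
\item If $\alpha$ and $\beta$ are calibrations of degree $k$ on the factors of a Riemannian product, then $\alpha+\beta$ is a calibration, and both components of a Smith immersion into the product are Smith immersions.
\end{enumerate}
\end{thm}

Parts (a) and (d) are in \cite[$\S$2.1 and $\S$2.3]{IKM}. Part (b) is the regularity of $C^1$ solutions of non-degenerate elliptic variational systems \cite{Morrey}. For (c), Pankka's limit theorem \cite{Pankka} shows that $f\in W^{1,k}_{\mathrm{loc}}$ satisfies the Smith equations almost everywhere, and such maps are $C^1$ by Hardt--Lin \cite{HardtLin}; see \cite[$\S$1.3]{IP}.

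We use $k$-harmonicity in the following form. Where $\lambda>0$, let $P$ be the $\phi$-plane $df(\R^k)$. Let $Y$ be a smooth vector field on an open set containing $f(\Omega)$, and let $\zeta\in C^1(\Omega)$ be such that $\zeta\,(Y\circ f)$ has compact support. Testing the weak equation with this section gives
\begin{equation}\label{eq:weak}
\int_\Omega\zeta\,\lambda^k\,\tr_P\nabla Y=-\int_\Omega\lambda^{k-2}\langle df(\nabla\zeta),Y\circ f\rangle,
\end{equation}
where both integrands are zero on $\{\lambda=0\}$.

\begin{rmk}\label{rmk:constant}
Let $f$ be a continuous map from a ball to $X^*$, and let $U\subset X$ be an open set that meets its image. If $f$ is $C^1$ with $df=0$ on $f^{-1}(U)$, then $f$ is constant. Indeed, the fiber over a point of $U$ is open and closed.
\end{rmk}

\subsection{Hyperbolicity in calibrated geometry}\label{sub:Hyp}

By \cite{BIM} and \cite[$\S$2.2]{IKM}, we have $K_X(tv)=|t|K_X(v)$ for $t\neq0$, the function $d_\phi$ is an extended pseudo-distance, and each Smith disk satisfies
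\begin{equation}\label{eq:decreasing}
d_\phi(f(x),f(y))\leq\dist_1(x,y).
\end{equation}
A family of maps $B^k\to X$ is \emph{even} if, given $z\in B^k$, $p\in X$, and a neighborhood $U$ of $p$, one can find neighborhoods $V$ of $z$ and $W$ of $p$ such that $f(z)\in W$ forces $f(V)\subset U$ for all members $f$.

\begin{prop}[{\cite[$\S$2.2, $\S$4, and $\S$5.1]{IKM}}]\label{prop:Known}
On every calibrated manifold, the conditions of Theorem \ref{thm:Main} satisfy (3) $\implies$ (4) $\implies$ (1) $\implies$ (2), and (2) implies $\phi$-hyperbolicity.
\end{prop}

\section{Estimates for Smith immersions}\label{sec:Estimates}

In $\S$\ref{sub:Schwarz}, we bound the derivative of a Smith disk with small image. In $\S$\ref{sub:Local}, we show that a disk has small image as soon as it has little energy over one ball that it meets.

\subsection{A Schwarz lemma}\label{sub:Schwarz}

For a Smith disk with $df_0\neq0$, let $\Omega_f$ be the component of $\{df\neq0\}$ that contains $0$. The following is a variant of the estimates in \cite[$\S$3]{IKM}. In $\S$\ref{sec:Examples} we will control only $f(\Omega_f)$, so we prove it by Ahlfors' method, which was applied to Smith immersions in \cite{BIM}.

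\begin{lem}[Schwarz lemma]\label{lem:Schwarz} ${}$
\begin{enumerate}[(a)]
\item Each $q\in X$ has a neighborhood $U_q$ and a constant $C_q$ such that $\Vert df_0\Vert\leq C_q/s$ for all $s>0$ and all Smith immersions $f\colon B_s\to U_q$.
\item Let $f$ be a Smith disk in flat euclidean space with $df_0\neq0$. If $f(\Omega_f)$ lies in an open ball of radius $R$, then $\Vert df_0\Vert\leq3R$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\Sec^\phi(P)=\sum_{i\neq j}\Sec(e_i\wedge e_j)$ for an orthonormal basis of $P$. Suppose that $U\subset X$ is open and that $u\colon U\to[0,M]$ is smooth, with
\[
2(k-1)\,\tr_P\Hess u-\Sec^\phi(P)\geq a>0
\]
for all $\phi$-planes over $U$. We claim that a Smith disk with $df_0\neq0$ and $f(\Omega_f)\subset U$ satisfies
\begin{equation}\label{eq:Ahlfors}
\Vert df_0\Vert^2\leq4k(k-1)e^{2M}/a.
\end{equation}
Put $\gamma=f^*g$ on $\Omega_f$. Minimality and the Gauss equation give $\Delta_\gamma(u\circ f)=\tr_P\Hess u$ and $\Scal(\gamma)\leq\Sec^\phi(P)$. By the formula
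\[
\Scal(e^{2v}\gamma)=e^{-2v}\big(\Scal(\gamma)-2(k-1)\Delta_\gamma v-(k-1)(k-2)|dv|_\gamma^2\big),
\]
the metric $\tilde\gamma=e^{2u\circ f}\gamma$ has scalar curvature at most $-ae^{-2M}$.

For $s<1$, the metric $g_s=s^2(s^2-|x|^2)^{-2}g_0$ on $B_s$ has scalar curvature $-4k(k-1)$. Write $\tilde\gamma=e^{2v}g_s$ on $\Omega_f\cap B_s$. Since $\lambda$ is continuous and vanishes on $B^k\cap\partial\Omega_f$, the function $e^v$ tends to $0$ at the boundary of $\Omega_f\cap B_s$. It therefore attains a maximum. At that point, the same formula gives $-ae^{-2M}\geq-4k(k-1)e^{-2v}$. As $e^{v(0)}\geq s\lambda(0)$, letting $s\to1$ proves \eqref{eq:Ahlfors}.

For (a), take $u$ to be a large multiple of $\dist_g(q,\cdot)^2$ on a small ball, and rescale the domain. For (b), take $u(y)=|y-y_0|^2/(2R^2)$, where $y_0$ is the center. Then $M=\frac12$ and $a=2k(k-1)/R^2$, so $\Vert df_0\Vert^2\leq2eR^2$.
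\end{proof}

\subsection{Localization by small energy}\label{sub:Local}

The next lemma assumes nothing about the part of $f$ that lies outside one small ball of $X$. It combines the Courant--Lebesgue argument with the monotonicity formula.

\begin{lem}[Localization]\label{lem:Local}
Let $q\in X$. For every sufficiently small $\rho>0$, there is $\varepsilon>0$ such that the following holds for all $s>0$. If $f\colon B_{2s}\to X$ is a Smith immersion with
\[
f(B_s)\cap B_\rho(q)\neq\varnothing\qquad\text{and}\qquad\int_{f^{-1}(B_{7\rho}(q))}\lambda^k<\varepsilon,
\]
then $f(B_s)\subset B_{7\rho}(q)$.
\end{lem}

\begin{proof}
Take $\rho$ so small that, for each $y\in B_{7\rho}(q)$, the ball $B_\rho(y)$ is a relatively compact normal neighborhood on which $r=\dist_g(y,\cdot)$ satisfies $\Hess(r^2/2)\geq(1-r)g$.

The function $w=\min\{\dist_g(q,f),7\rho\}$ is locally Lipschitz. Almost everywhere, $|\nabla w|\leq\lambda$ on $f^{-1}(B_{7\rho}(q))$ and $\nabla w=0$ off this set. Hence $\int|\nabla w|^k<\varepsilon$. Morrey's inequality on $(k-1)$-spheres gives
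\[
\big(\operatorname{osc}_{\partial B_\sigma}w\big)^k\leq C_k\,\sigma\int_{\partial B_\sigma}|\nabla w|^k
\]
for almost every $\sigma$. Divide by $\sigma$ and integrate over $(s,2s)$. If $C_k\varepsilon\leq\rho^k\log2$, we find $\sigma\in(s,2s)$ for which the oscillation is less than $\rho$. Then $w(\partial B_\sigma)$ misses $[0,3\rho]$ or misses $[4\rho,7\rho]$. Put $J=(\rho,2\rho)$ in the first case, and $J=(5\rho,6\rho)$ otherwise.

Suppose that $f(B_s)\not\subset B_{7\rho}(q)$. Along some segment in $B_s$, the function $w$ then passes from a value below $\rho$ to the value $7\rho$. So there is $x\in B_s$ with $w(x)\in J$ and $df_x\neq0$. For $y=f(x)$, the choice of $J$ gives
\[
B_\rho(y)\subset B_{7\rho}(q),\qquad f(\partial B_\sigma)\cap B_\rho(y)=\varnothing.
\]
Let $\chi$ be a smooth non-increasing function on $[0,\infty)$, equal to $1$ near $0$ and supported in $[0,1)$. For $0<t\leq\rho$, put $I(t)=\int_{B_\sigma}\chi((r\circ f)/t)\,\lambda^k$ and $Y=\chi(r/t)\nabla(r^2/2)$. Then
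\[
\tr_P\nabla Y\geq k(1-t)\chi(r/t)+(r/t)\chi'(r/t).
\]
Since $Y\circ f$ vanishes near $\partial B_\sigma$, we may apply \eqref{eq:weak} on $B_\sigma$ with $\zeta=1$. This yields $tI'(t)\geq k(1-t)I(t)$, so $e^{kt}t^{-k}I(t)$ is non-decreasing. Letting $\chi$ increase to the indicator function of $[0,1)$, we see that
\[
e^{kt}\,t^{-k}\int_{B_\sigma\cap f^{-1}(B_t(y))}\lambda^k
\]
is non-decreasing on $(0,\rho]$. Its limit as $t\to0$ is at least $|B_1|$, because $f^{-1}(B_t(y))$ contains a ball about $x$ of radius $(1-o(1))t/\lambda(x)$. Therefore $\varepsilon>e^{-k\rho}|B_1|\rho^k$, which is false for small $\varepsilon$.
\end{proof}

\section{Pseudoconcave sets}\label{sec:Concave}

We now show that $\phi$-pseudoconcave sets are at least $k$-dimensional. Two observations will be useful later. First, a non-empty relatively open subset of a $\phi$-pseudoconcave set is $\phi$-pseudoconcave. Second, an embedded calibrated submanifold $\Sigma$ without boundary is $\phi$-pseudoconcave, because $\Delta_\Sigma u=\tr_{T\Sigma}\Hess u$.

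Pseudoconcave sets are special cases of White's $(k,0)$ sets \cite{White}. We use the Alexandrov--Bakelman--Pucci method of touching by spheres, which Santilli \cite{Santilli}, following Savin \cite{Savin}, applied to White's sets. The argument below also keeps track of the $\phi$-planes.

\begin{thm}[Density estimate]\label{thm:Density}
There is $c=c(n,k)>0$ such that, for every $\phi$-pseudoconcave set $S$ and every $q\in S$, we have $\cH^k(S^\phi\cap B_r(q))\geq c\,r^k$ for all small $r>0$.
\end{thm}

\begin{proof}
We work in normal coordinates centered at $q=0$. Write $D_r=B_r(q)$, and let $|\cdot|$ and the dot product be euclidean. Take $r$ so small that $F=S\cap\overline{D_{3r}}$ is compact and that, on $D_{3r}$,
\[
\tfrac12|v|^2\leq g(v,v)\leq2|v|^2,\qquad r\,|\Gamma(v,v)|\leq|v|^2,
\]
where $\Gamma$ denotes the Christoffel symbols. Consider the convex function
\[
\psi(a)=\max_{y\in F}\big(a\cdot y-\tfrac12|y|^2\big),\qquad a\in\R^n.
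\]
The maximizers are the points of $F$ nearest to $a$, and each of them lies in the subdifferential $\partial\psi(a)$. By Alexandrov's theorem \cite[Theorem 14.25]{Villani}, there is a Borel set $A\subset D_r$ of full measure with the following property. At each $a\in A$, the gradient $x=\nabla\psi(a)$ exists, and there is a symmetric matrix $M=M_a\geq0$ with
\begin{equation}\label{eq:Alex}
\psi(a+h)=\psi(a)+x\cdot h+\tfrac12h\cdot Mh+o(|h|^2),\qquad \sup_{y\in\partial\psi(a+h)}|y-x-Mh|=o(|h|).
\end{equation}
In particular, $x$ is the unique point of $F$ nearest to $a$. Thus $|a-x|\leq|a|<r$ and $x\in S\cap D_{2r}$.

\medskip
\noindent\emph{Step 1: for $a\in A$, the matrix $M$ has at least $k$ eigenvalues $\geq\frac1{8k}$, and $x\in S^\phi$.}
Fix $\varepsilon>0$ and put $Q=(M+\varepsilon I)^{-1}$. For $y\in F$ near $x$ and $h=Q(y-x)$, \eqref{eq:Alex} gives
\[
(a+h)\cdot y-\tfrac12|y|^2\leq\psi(a+h)\leq\psi(a)+x\cdot h+\tfrac12h\cdot(y-x).
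\]
Equivalently, the function
\[
u(y)=a\cdot y-\tfrac12|y|^2+\tfrac12(y-x)\cdot Q(y-x)
\]
satisfies $u(y)\leq\psi(a)=u(x)$. By pseudoconcavity, some $\phi$-plane $P_\varepsilon\subset T_xX$ has $\tr_{P_\varepsilon}\Hess u\leq0$. At $x$, we have
\[
\Hess u(v,v)=v\cdot Qv-|v|^2-(a-x)\cdot\Gamma(v,v)\geq v\cdot Qv-4g(v,v).
\]
So the positive form $Q$ has $g$-trace at most $4k$ on $P_\varepsilon$, and hence
\begin{equation}\label{eq:Q}
v\cdot Qv\leq8k|v|^2\qquad(v\in P_\varepsilon).
\end{equation}
By the min-max principle, $M$ has $k$ eigenvalues $\geq\frac1{8k}-\varepsilon$. Letting $\varepsilon\to0$ gives the first claim.

Inequality \eqref{eq:Q} also shows that the component of $v\in P_\varepsilon$ in $\ker M$ has squared norm at most $8k\varepsilon|v|^2$. A subsequential limit of the $P_\varepsilon$ is therefore a $\phi$-plane inside $(\ker M)^\perp=\operatorname{im}M$. Finally, if $y_t\in F$ is nearest to $a+th$, then $(y_t-x)/t\to Mh$ as $t\downarrow0$, by \eqref{eq:Alex}. Hence $\operatorname{im}M\subset\mathrm{Tan}(S,x)$, and $x\in S^\phi$.

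\medskip
\noindent\emph{Step 2: the covering estimate.}
Let $G\subset\R^n$ be closed with $\operatorname{diam}G\leq tr$, where $t>0$, and put $A_G=\{a\in A:\nabla\psi(a)\in G\}$. The map $\Phi(a)=\nabla\psi(a)+ta$ is injective on $A$, since $\nabla\psi$ is monotone. It sends $A_G$ into a ball of radius $2tr$. By \eqref{eq:Alex}, it is approximately differentiable on $A$, and by Step 1 its Jacobian is
\[
\det(M_a+tI)\geq(8k)^{-k}t^{n-k}.
\]
The area formula \cite[3.1.8 and 3.2.3]{Federer} gives $(8k)^{-k}t^{n-k}|A_G|\leq(2t)^n|D_r|$. Letting $tr$ decrease to $\operatorname{diam}G$, we obtain
\[
|A_G|\leq2^n(8k)^k\,|D_r|\,(\operatorname{diam}G/r)^k.
\]
If closed sets $G_1,G_2,\ldots$ cover $S^\phi\cap D_{2r}$, then the sets $A_{G_i}$ cover $A$, by Step 1. Since $|A|=|D_r|$, it follows that $\sum_i(\operatorname{diam}G_i)^k\geq2^{-n}(8k)^{-k}r^k$. As $g$ and the euclidean metric are comparable, this proves the theorem.
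\end{proof}

\begin{cor}\label{cor:Null}
If $\cH^k(E_X^\phi\setminus C)=0$ for some compact set $C$, then $X$ is $\phi$-tame. In particular, this holds if $d_\phi$ is continuous at $\cH^k$-almost every point outside a compact set.
\end{cor}

\begin{proof}
A $\phi$-pseudoconcave set $S\subset E_X\setminus C$ would have $S^\phi\subset E_X^\phi\setminus C$ and $\cH^k(S^\phi)>0$.
\end{proof}

\section{Royden's theorem and tautness without saturation}\label{sec:Royden}

We prove Theorem \ref{thm:Structure} in $\S$\ref{sub:Structure} and deduce Theorem \ref{thm:Main} in $\S$\ref{sub:Equiv}. Then $\S$\ref{sub:Tame} gives classes of tame manifolds, and $\S$\ref{sub:Taut} treats tautness.

\subsection{The degeneracy set}\label{sub:Structure}

\begin{proof}[Proof of Theorem \ref{thm:Structure}]
By assumption, there are unit vectors $v_j$, based at points tending to $p$, with $K_X(v_j)\to0$. So there are non-constant Smith disks $f_j$, with conformal factors $\lambda_j$, such that
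\[
f_j(0)\to p,\qquad\lambda_j(0)\to\infty.
\]
Fix a countable base for the topology of $X$. After passing to a diagonal subsequence, we may assume the following: for each basic open set $V$ and each integer $m\geq1$, the set $f_j(B_{1/m})$ either meets $V$ for all large $j$ or misses $V$ for all large $j$.

Let $S$ be the set of points $q$ such that, for every neighborhood $V$ of $q$ and every $\delta\in(0,1)$, the set $f_j(B_\delta)$ meets $V$ for all large $j$. Clearly $p\in S$. A point outside $S$ has a neighborhood that misses $f_j(B_\delta)$ for some $\delta$ and all large $j$. Hence $S$ is closed, and a finite covering argument gives:
\begin{equation}\label{eq:avoid}
\text{if $L\subset X\setminus S$ is compact, then $f_j(B_\delta)\cap L=\varnothing$ for some $\delta>0$ and all large $j$.}
\end{equation}

\begin{enumerate}[(a)]
\item Suppose that $u$ is strictly $\phi$-plurisubharmonic at $q\in S$ and that $u|_S$ has a local maximum at $q$. Normalize $u(q)=0$, and subtract a small positive multiple of $\dist_g(q,\cdot)^2$ from $u$. The $\phi$-planes form a closed subset of the Grassmann bundle, so there are a small relatively compact ball $U$ about $q$ and constants $a,b,\tau>0$ with
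\[
\tr_P\Hess u\geq a\ \text{ and }\ |\nabla u|\leq b\ \text{ over }\overline U,\qquad u<-2\tau\ \text{ on }S\cap\partial U.
\]
The compact set $L=\partial U\cap\{u\geq-2\tau\}$ misses $S$. Take $\delta$ as in \eqref{eq:avoid}, and let $j$ be large.

Choose a smooth non-decreasing $\chi\colon\R\to[0,1]$ that equals $0$ on $(-\infty,-2\tau]$ and $1$ on $[-\tau,\infty)$. Define $\kappa=\chi(u)$ and $Y=\chi(u)\nabla u$ on $U$, and extend both by zero. They are smooth on $X\setminus L$, an open set containing $f_j(B_\delta)$. Since $\chi'\geq0$, they satisfy
\[
\tr_P\nabla Y\geq a\kappa,\qquad|Y|\leq b\kappa.
\]
Write $\kappa_j=\kappa\circ f_j$. For $0\leq\eta\in C_c^\infty(B_\delta)$, equation \eqref{eq:weak} with $\zeta=\eta^k$ gives
\[
a\int\eta^k\kappa_j\lambda_j^k\leq kb\int\eta^{k-1}|\nabla\eta|\,\kappa_j\lambda_j^{k-1}.
\]
This is the Caccioppoli inequality of \cite[$\S$3.1]{IKM}, but with the weight $\kappa_j$ on both sides. H\"older's inequality for the measure $\kappa_j\,dx$, together with $\kappa_j\leq1$, yields
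\begin{equation}\label{eq:Cacc}
\int\eta^k\kappa_j\lambda_j^k\leq(kb/a)^k\int|\nabla\eta|^k.
\end{equation}

Choose $\rho$ so small that Lemma \ref{lem:Local} applies and $B_{7\rho}(q)\subset U\cap U_q\cap\{u>-\tau\}$, where $U_q$ comes from Lemma \ref{lem:Schwarz}(a). Let $\varepsilon$ be the constant of Lemma \ref{lem:Local}. Points of $\R^k$ have zero $k$-capacity, so we can choose $\eta$, independently of $j$, such that $\eta=1$ on some ball $B_{2s}$ and the right side of \eqref{eq:Cacc} is less than $\varepsilon$. Since $\kappa=1$ on $B_{7\rho}(q)$, we get
\[
\int_{B_{2s}\cap f_j^{-1}(B_{7\rho}(q))}\lambda_j^k<\varepsilon.
\]
Because $q\in S$, the set $f_j(B_s)$ meets $B_\rho(q)$ for large $j$. Lemma \ref{lem:Local} then gives $f_j(B_s)\subset U_q$. Therefore $\lambda_j(0)\leq C_q/s$ for all large $j$, which is a contradiction.

\item This follows from (a) and Theorem \ref{thm:Density}.

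\item By the definition of $S$, there are $x_j,x_j'\to0$ with $q_j:=f_j(x_j)\to q$ and $q_j':=f_j(x_j')\to q'$. By \eqref{eq:decreasing}, we have $d_\phi(q_j,q_j')\to0$. If $q$ and $q'$ are regular, then $d_\phi(q,q_j)$ and $d_\phi(q',q_j')$ also tend to $0$, so $d_\phi(q,q')=0$.

\item Suppose that $S$ is compact, and let $U$ be a relatively compact open neighborhood of $S$. Apply \eqref{eq:avoid} to $\partial U$. Since $f_j(0)\to p$ and $B_\delta$ is connected, we get $f_j(B_\delta)\subset U$ for large $j$. Let $x_j$ maximize $(\frac\delta2-|x|)\lambda_j(x)$ on $\overline{B_{\delta/2}}$, with maximum value $M_j$. Then $M_j\to\infty$, and the Smith immersions
\[
h_j(z)=f_j\big(x_j+z/\lambda_j(x_j)\big),\qquad|z|<M_j/2,
\]
satisfy $\Vert dh_j\Vert\leq2$ and $\Vert(dh_j)_0\Vert=1$. By Arzel\`a--Ascoli and Theorem \ref{thm:Basic}(c), a subsequence converges locally uniformly to a Smith immersion $h\colon\R^k\to X$. If $h$ had the constant value $q$, then Lemma \ref{lem:Schwarz}(a) would give $1\leq C_q/s$ for every $s$. So $X$ is not $\phi$-hyperbolic. \qedhere
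\end{enumerate}
\end{proof}

\subsection{Equivalence of hyperbolicity notions}\label{sub:Equiv}

We first record what is true with no hypothesis. For complex manifolds, the equivalence with (5) is due to Abate \cite{Abate}.

\begin{prop}\label{prop:General}
On every calibrated manifold, conditions (1), (3), (4), and (5) of Theorem \ref{thm:Main} are equivalent to one another and to:
\begin{enumerate}
\item[\emph{(2$'$)}] Any two distinct points of $X$ have neighborhoods at positive $d_\phi$-distance from each other.
\end{enumerate}
If they hold, then $d_\phi\geq\dist_{\hat g}$ for some Riemannian metric $\hat g$ on $X$.
\end{prop}

\begin{proof} ${}$
\begin{itemize}
\item (1) $\implies$ (2$'$). A partition of unity gives a smooth function $c>0$ with $K_X(v)\geq c|v|$. Then $d_\phi\geq\dist_{\hat g}$ for $\hat g=c^2g$.
\item (2$'$) $\implies$ (1). If (1) fails, then the set $S$ of Theorem \ref{thm:Structure} has more than one point, by part (b). Part (c) then contradicts (2$'$).
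\item (1) $\implies$ (5). Choose $u_1,u_2,\ldots\in C_c^\infty(X)$ that separate the points of $X^*$, scaled so that $|u_i|\leq1$ and $|du_i|_{\hat g}\leq1$. Then $d^*(p,q)=\sum_i2^{-i}|u_i(p)-u_i(q)|$ metrizes the compact space $X^*$, and $d^*\leq d_\phi$ on $X$. Now apply \eqref{eq:decreasing} and Arzel\`a--Ascoli.
\item (5) $\implies$ (3). By Arzel\`a--Ascoli, we may use the restriction to $X$ of any metric inducing the topology of $X^*$.
\item (3) $\implies$ (4) $\implies$ (1). This is Proposition \ref{prop:Known}. \qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
By Corollary \ref{cor:Null}, $X$ is $\phi$-tame under either hypothesis. Let $C$ be as in Definition \ref{def:tame}. In view of Propositions \ref{prop:Known} and \ref{prop:General}, the equivalence reduces to (2) $\implies$ (1).

Suppose that $X$ is $K_\phi$-hyperbolic but not $R_\phi$-hyperbolic, and let $S$ be given by Theorem \ref{thm:Structure}. By part (c), the set $Z$ of regular points of $S$ has at most one element. Since $X$ is $\phi$-hyperbolic, part (d) shows that the closed set $S$ is not contained in the compact set $C\cup Z$. So $S\setminus(C\cup Z)$ is a non-empty relatively open subset of $S$. By part (a), it is a $\phi$-pseudoconcave subset of $E_X\setminus C$, which is a contradiction.

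Finally, assume that the conditions hold. Since $d_\phi\geq\dist_{\hat g}$, the $d_\phi$-topology is at least as fine as that of $X$. The reverse comparison says exactly that $d_\phi$ is continuous at every point.
\end{proof}

\begin{rmk}
The proof also gives a pointwise statement. On any $K_\phi$-hyperbolic manifold we have $S^\phi\setminus Z\subset E_X^\phi$. So, by Theorem \ref{thm:Structure}(b), such a manifold is $R_\phi$-hyperbolic at each point $p$ where $\liminf_{r\to0}r^{-k}\cH^k(E_X^\phi\cap B_r(p))<c(n,k)$.
\end{rmk}

\subsection{Classes of tame manifolds}\label{sub:Tame}

Call a smooth local vector field $W$ \emph{admissible} if $K_X(W)$ is bounded. The use of Chow's theorem in this context goes back to Seo \cite{Seo}, who studied holomorphic distributions.

\begin{lem}\label{lem:Chow}
If admissible vector fields $W_1,\ldots,W_m$ near $p$ and their iterated brackets span $T_pX$, then $d_\phi$ is continuous at $p$.
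\end{lem}

\begin{proof}
Let $\varepsilon>0$. By the Chow--Rashevskii theorem \cite[Chapter 2]{Montgomery}, the points reached from $p$ along integral curves of the fields $\pm W_i$ in total time less than $\varepsilon$ form a neighborhood of $p$. Each such point $q$ has $d_\phi(p,q)\leq\varepsilon\max_i\sup K_X(W_i)$.
\end{proof}

For instance, $d_\phi$ is continuous on a product of two saturated manifolds, since the coordinate fields of the factors are locally admissible. For $k\geq3$, such a product is never saturated \cite[$\S$2.3]{IKM}.

A calibrated manifold $M=G/H$ is \emph{homogeneous} if the Lie group $G$ preserves its metric and calibration. We say that $X$ is \emph{locally modeled on $M$} if it is covered by open sets isomorphic, as calibrated manifolds, to open subsets of $M$.

\begin{prop}[Locally homogeneous manifolds]\label{prop:Homog}
Let $X$ be locally modeled on $M=G/H$.
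\begin{enumerate}[(a)]
\item If $d_\phi$ is finite, then it is continuous at every point.
\item If the isotropy representation of $H$ is irreducible, then $E_X=\varnothing$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathcal D_x$ be the span of $\{v\in T_xX:K_X(v)<\infty\}$. This depends only on germs of Smith disks, so $\mathcal D$ agrees locally with the corresponding $G$-invariant distribution on $M$. In particular, $\mathcal D$ is smooth, and its iterated brackets span an integrable distribution $\widehat{\mathcal D}$ of constant rank.

Identify a neighborhood $U$ of $x$ with an open subset of $M$. Choose a smooth $G$-valued map $\sigma$ near $x$ with $\sigma(y)x=y$ and $\sigma(x)=1$. Let $v=df_0(e_1)$, where $f$ is a Smith disk with $f(0)=x$. For a small $\varepsilon>0$ and all $y$ near $x$, the Smith disk $z\mapsto\sigma(y)f(\varepsilon z)$ lies in $U$. So the field $y\mapsto\sigma(y)_*v$ is admissible. Thus $\mathcal D$ has admissible local frames. If $\widehat{\mathcal D}=TX$, then $d_\phi$ is continuous everywhere, by Lemma \ref{lem:Chow}.

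\begin{enumerate}[(a)]
\item A piecewise $C^1$ curve of finite $K_X$-length is tangent to $\mathcal D$ almost everywhere, and hence everywhere. It therefore stays in one leaf of $\widehat{\mathcal D}$. If $d_\phi$ is finite, there is only one leaf, so $\widehat{\mathcal D}=TX$.
\item Either $\mathcal D=TX$ or $\mathcal D=0$. In the second case all Smith disks are constant, and every point is vacuously regular. \qedhere
\end{enumerate}
\end{proof}

\begin{prop}[Top degree]\label{prop:Top}
If $k=n$, then $X$ is $\phi$-tame.
\end{prop}

\begin{proof}
Let $W$ be the set of points $f(x)$, where $f$ is a Smith disk and $df_x\neq0$. By the inverse function theorem and \eqref{eq:decreasing}, the set $W$ is open and $d_\phi$ is continuous at its points. By Remark \ref{rmk:constant}, non-constant Smith disks lie in $\overline W$. So $E_X\subset\partial W$, which has empty interior.

It remains to see that every $\phi$-pseudoconcave set $S$ is open. If not, take $y\notin S$ very close to a non-interior point of $S$. Since $S$ is locally closed, it has a point $q$ nearest to $y$, and $\varrho=\dist_g(y,\cdot)^2$ is smooth near $q$ with $\nabla\varrho(q)\neq0$. For large $A$, the function $e^{-A\varrho}$ has positive Laplacian at $q$. Its restriction to $S$ is maximal at $q$, which is a contradiction.
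\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Classes}]
In each case $X$ is $\phi$-tame. Case (a) follows from Lemma \ref{lem:Chow} and Corollary \ref{cor:Null}, case (b) from Proposition \ref{prop:Homog}(a), and case (d) from Proposition \ref{prop:Top}. In case (c), the developing map models $X$ on a simply-connected irreducible symmetric space with a parallel calibration. The transvection group preserves this calibration, and its isotropy representation is the holonomy representation. So Proposition \ref{prop:Homog}(b) applies.

Now let $\phi$ have constant coefficients. On any domain, a constant vector field lying in a $\phi$-plane is locally admissible, as one sees from affine disks. If the $\phi$-planes span $\R^n$, then Lemma \ref{lem:Chow} applies at every point. The converse is Example \ref{ex:Flat} below.
\end{proof}

\subsection{Tautness}\label{sub:Taut}

\begin{proof}[Proof of Theorem \ref{thm:Kiernan}]
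Let $f_j$ be Smith disks. By Theorem \ref{thm:Main}, we may assume that $f_j\to f$ in $C^0(B^k,X^*)$. Put $\Omega=f^{-1}(X)$. If $\Omega=\varnothing$, the sequence is compactly divergent. If $\Omega=B^k$, it converges in $C^0(B^k,X)$. Otherwise, there is a point $x_\infty\in B^k\cap\partial\Omega$, and we derive a contradiction. Note that $f(x_\infty)=\infty$, that $f_j$ is non-constant for large $j$, and that $f|_\Omega$ is a Smith immersion by Theorem \ref{thm:Basic}(c).

Let $C$ be as in Definition \ref{def:tame}, and let $B'$ be any ball about $x_\infty$ so small that $f(B')$ misses $C$. By Remark \ref{rmk:constant}, $df\neq0$ at some point of $B'\cap\Omega$. Hence $f(B')$ contains an embedded calibrated submanifold. This is a $\phi$-pseudoconcave set disjoint from $C$, so it contains a regular point.

We can thus choose $x_m\in\Omega$ with $x_m\to x_\infty$ and each $f(x_m)$ regular. Regularity and \eqref{eq:decreasing} give
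\[
d_\phi(f(x_l),f(x_m))\leq\liminf_{j\to\infty}d_\phi(f_j(x_l),f_j(x_m))\leq\dist_1(x_l,x_m).
\]
So $f(x_m)$ is $d_\phi$-Cauchy, and it $d_\phi$-converges to a point of $X$. Since $d_\phi\geq\dist_{\hat g}$, it also converges to that point in the topology of $X$. This contradicts $f(x_m)\to\infty$.
\end{proof}

\section{Counterexamples}\label{sec:Examples}

In $\S$\ref{sub:Slices}, we show that Theorems \ref{thm:Main} and \ref{thm:Kiernan} need some hypothesis. In those examples $d_\phi$ is nowhere continuous. The finer construction for Theorem \ref{thm:Sharp} is given in $\S$\ref{sub:Sharp}.

\subsection{Disks confined to slices}\label{sub:Slices}

The shape of the following domain is borrowed from the classical example of Eisenman and Taylor (see \cite{Kobayashi}).

\begin{example}\label{ex:Flat}
Let $\phi$ be a constant-coefficient calibration whose $\phi$-planes span a proper subspace $V\subset\R^n$. Put $R(0)=1$ and $R(z)=1/|z|$ for $z\neq0$, and consider the domain
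\[
U=\{(w,z)\in V\oplus V^\perp:|z|<1,\ |w|<R(z)\}.
\]
Every Smith disk lies in a slice $\{z=\mathrm{const}\}$, so distinct slices are at infinite $d_\phi$-distance. On each slice, Lemma \ref{lem:Schwarz}(b) gives $K_U(v)\geq|v|/(3R(z))$. Hence $U$ is $K_\phi$-hyperbolic. It is not $R_\phi$-hyperbolic at the origin, because it contains affine Smith disks of radius $1/|z|$ centered at $(0,z)$.

When $\dim V=k$, the restriction of $d_\phi$ to a slice is its Poincar\'e distance \cite{BIM}, so $d_\phi$ is complete. However, $U$ is not $\phi$-taut, since tautness implies $R_\phi$-hyperbolicity \cite[Theorem 1.6(b)]{IKM}.
\end{example}

\begin{example}
The same failure occurs for a parallel calibration that is \emph{elliptic}, meaning that every tangent vector lies in a $\phi$-plane. Let $\mathbb D$ be the Poincar\'e disk, let $m\geq2$, and give $\C^m\times\mathbb D$ the calibration $\phi=\omega^m/m!$. Where $df\neq0$, a Smith disk parametrizes a conformally flat K\"ahler manifold of complex dimension $m$. Such manifolds have zero scalar curvature \cite[2.68]{Besse}, so the Gauss equation gives $\Sec^\phi(P)\geq0$. But a complex $m$-plane with non-zero projection to $T\mathbb D$ has $\Sec^\phi(P)<0$. So all Smith disks lie in slices $\C^m\times\{z\}$. As before, the domain $\{|w|<R(z)\}$ is $K_\phi$-hyperbolic and not $R_\phi$-hyperbolic.
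\end{example}

\subsection{Failure along a single disk}\label{sub:Sharp}

The idea is to build walls that a chain of Smith disks can cross but a single immersed disk cannot. Each layer of a wall imposes one differential constraint from the following lemma.

\begin{lem}\label{lem:Forms}
For each $k\geq2$, there are a euclidean space $V$ with $\dim V\geq2k$, a constant-coefficient calibration $\beta\in\Lambda^kV^*$, and real or complex polynomial $1$-forms $\theta_1,\ldots,\theta_N$ with the following properties on the open unit ball $Y\subset V$.
\begin{enumerate}[(i)]
\item $\bigcap_i\ker\theta_i=0$ at each point.
\item Each non-zero $v\in\ker(\theta_i)_y$ lies in a $\beta$-plane $P$ such that $\theta_i$ pulls back to zero on $y+P$.
\item Each $\ker\theta_i$ is a bracket-generating distribution.
\end{enumerate}
\end{lem}

\begin{proof}
For $k=2$, take $V=\C^3$ and $\beta=\omega$. Define $(\theta_1,\theta_2,\theta_3)_y(v)=v+y\times v$, using the complex-bilinear cross product. Property (i) follows from $|y\times v|\leq|y||v|$, and (ii) holds with $P=\C v$. For (iii), the form $d\theta_1=2\,dy_2\wedge dy_3$ takes every complex value on pairs of vectors in $\ker\theta_1$, and likewise for $\theta_2$ and $\theta_3$.

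For $k\geq3$, take $V=\C^k$ with the special Lagrangian calibration. Let $e_1,\ldots,e_{2k}$ be a real orthonormal basis, put $a_i=2k\,e_i$, and define $(\theta_i)_y(v)=\omega(y-a_i,v)$. If all $\theta_i$ vanish on $v$, then
\[
|v|^2=\sum_i\omega(e_i,v)^2=\frac{\omega(y,v)^2}{2k}\leq\frac{|v|^2}{2k},
\]
which proves (i). If $(\theta_i)_y(v)=0$, then $y-a_i$ and $v$ span an isotropic subspace of dimension at most $2\leq k-1$. Extend an orthonormal basis of it to a unitary basis of $\C^k$, and adjust the phase of the last vector. The real span is then a special Lagrangian plane $P$ containing $y-a_i$ and $v$. For $y'\in y+P$ we have $y'-a_i\in P$, which proves (ii). Finally, $\ker\theta_i$ is a hyperplane of dimension $2k-1>k$, so $d\theta_i=2\omega$ does not vanish on it. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Sharp}]
We use the notation of Lemma \ref{lem:Forms}. Norms and balls are euclidean.

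\medskip
\noindent\emph{Step 1: construction.}
Fix a $\beta$-plane $P_0$ and a unit vector $e\perp P_0$. For $j\geq1$, let $y_j=2^{-j}e$ and $\rho_j=2^{-j}/20$, and let $D_j(t)$ be the open ball of radius $t\rho_j$ about $y_j$. The closed balls $\overline{D_j(4)}\subset Y$ are disjoint, miss $P_0$, and accumulate only at $0$. Define
\[
X=(B^k\times Y)\cup\bigcup_{j\geq1}\big(B_j\times D_j(1)\big)\subset\R^k\times V,\qquad\Sigma=B^k\times\{0\}.
\]
Inside each of the annuli $D_j(2)\setminus\overline{D_j(1)}$ and $D_j(4)\setminus\overline{D_j(3)}$, choose $N$ concentric open spherical shells with disjoint closures, labeled $1,\ldots,N$. For a shell $A$ with label $i(A)$, choose a smooth function $\chi_A\geq0$ on $V$ that is positive exactly on $A$. Take these functions so small that
\[
h=\sum_A\chi_A\,|\theta_{i(A)}|^2
\]
converges in $C^\infty$. In coordinates $(w,y)\in\R^k\times V$, set
\[
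g=g_0+h,\qquad\phi=dw_1\wedge\cdots\wedge dw_k+\beta.
\]
By Theorem \ref{thm:Basic}(d), $\phi$ is a calibration for $g_0$. It is also one for $g$, since $h\geq0$ and $h$ vanishes on $\R^k\times\{0\}$. The disk $\Sigma$ is calibrated and has finite volume.

We have $|df|_g^2=|df|_{g_0}^2+\tr f^*h$. So, by Theorem \ref{thm:Basic}(a), a map $f$ is a Smith immersion for $g$ if and only if it is one for $g_0$ and $f^*h=0$. In that case, its $V$-component $f_V$ is a Smith immersion into flat $(V,\beta)$.

\medskip
\noindent\emph{Step 2: the walls.}
Let $f$ be a Smith disk in $X$. Let $F$ be either $f$ or $f_V$, and suppose that $dF_0\neq0$. We claim that $f_V(\Omega_F)$ cannot meet both $D_j(1)$ and $Y\setminus D_j(2)$, nor both $D_j(3)$ and $Y\setminus D_j(4)$.

Otherwise, this connected set meets a shell with each label $i$. Then each form $f_V^*\theta_i$ vanishes on a non-empty open subset of $\Omega_F$. These forms are real-analytic on $\Omega_F$ by Theorem \ref{thm:Basic}(b), so they vanish identically there. By property (i), $f_V$ is constant on $\Omega_F$, which is a contradiction.

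\medskip
\noindent\emph{Step 3: $X$ is $K_\phi$-hyperbolic.}
Let $v=(\xi,\eta)$ be a non-zero vector at $(w,y)$, and let $f$ be a Smith disk that competes in the definition of $K_X(v)$. Step 2 and Lemma \ref{lem:Schwarz}(b) give three bounds.
\begin{itemize}
\item If $y\notin\bigcup_jD_j(2)$, then $f(\Omega_f)\subset B^k\times Y$, so $K_X(v)\geq|v|/6$.
\item If $y\in D_j(3)$, then $f(\Omega_f)\subset B_j\times Y$, so $K_X(v)\geq|v|/(3j+3)$.
\item If $y\in D_j(3)$ and $\eta\neq0$, then $f_V(\Omega_{f_V})\subset D_j(4)$, so $K_X(v)\geq|\eta|/(12\rho_j)$.
\end{itemize}
By the third bound, a curve whose $V$-component passes from $Y\setminus D_j(3)$ into $D_j(2)$ has $K_X$-length at least $\frac1{12}$.

Fix $p=(w,y)\in X$. A curve starting at $p$ with $K_X$-length less than $\frac1{12}$ can enter $\R^k\times D_j(2)$ only if $y\in D_j(3)$, and this holds for at most one $j$. So the first two bounds give $c_p>0$ such that $K_X(v)\geq c_p|v|$ along all such curves. Therefore
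\[
d_\phi(p,q)\geq\min\{\tfrac1{12},\,c_p|p-q|\}>0\qquad(q\neq p).
\]

\medskip
\noindent\emph{Step 4: $X$ is not $R_\phi$-hyperbolic.}
The maps $x\mapsto(jx,y_j)$ are Smith disks in $X$. Their centers tend to $(0,0)\in X$, and their conformal factors equal $j$.

\medskip
\noindent\emph{Step 5: $d_\phi$ is continuous off $\Sigma$, and finite.}
Near a point $p\notin\Sigma$, the tensor $h$ is a multiple of a single $|\theta_i|^2$. So the small affine disks parallel to $\R^k$, and those in the affine planes of property (ii) for this $i$, are Smith disks in $X$. They exist with a uniform radius near $p$. Hence the fields $\partial/\partial w_l$ and the members of a local frame of $\ker\theta_i\subset TY$ are admissible. By property (iii) and Lemma \ref{lem:Chow}, $d_\phi$ is continuous at $p$.

Since $\Sigma$ has codimension at least two, $X\setminus\Sigma$ is connected. It follows that any two of its points are at finite $d_\phi$-distance. Finally, each point $(w,0)\in\Sigma$ is joined to $X\setminus\Sigma$ by the Smith disk $\{w\}\times(P_0\cap Y)$, along which $h=0$. So $d_\phi$ is finite on $X\times X$.
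\end{proof}

\end{document}
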